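\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Jarn\'{\i}k's polygon for non-symmetric norms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How short can a convex lattice $n$-gon be in a non-symmetric norm, and what do
the shortest ones look like? B\'ar\'any and Enriquez answered both questions.
We give a short, self-contained proof of their results. It starts by adding a
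linear function to the norm, which changes no perimeter but moves the centre of
gravity of the unit ball to the origin.
\end{abstract}

\section{Introduction}

How short can the boundary of a convex lattice polygon with $n$ vertices be?
For Euclidean length the answer, $(\frac{\sqrt{6\pi}}{9}+o(1))n^{3/2}$, was
found by Jarn\'{\i}k~\cite{jar} in 1926. Here we consider an arbitrary norm,
symmetric or not. Its unit ball is a compact convex set $D\subset\R^2$ with
the origin in its interior, and
\[
\|x\|_D=\min\{t\ge0: x\in tD\}.
\]
Thus a norm is any positively homogeneous, subadditive function that is
positive away from the origin. Every norm is a Lipschitz function.

Let $Q$ be a convex polygon with vertices $z_1,\dots,z_n\in\Z^2$, listed
anticlockwise, and put $z_{n+1}=z_1$. The \emph{edges} of $Q$ are the vectors
$z_{i+1}-z_i$, and its $D$-perimeter is
\[
\per_D Q=\sum_{i=1}^n\|z_{i+1}-z_i\|_D .
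\]
For $n\ge3$, let $L_n(D)$ be the smallest $D$-perimeter of a convex lattice
$n$-gon.

The asymptotic behaviour of $L_n(D)$ and the limit shape of the minimizers were
determined by Prodromou~\cite{pro} for $D=-D$, and by B\'ar\'any and
Enriquez~\cite{baen} in general. In the symmetric case the shortest primitive
vectors come in opposite pairs, so they are the edges of a closed polygon.
Without symmetry their sum can have the same order of magnitude as the whole
perimeter. The purpose of this paper is to give a simpler proof of the results
of~\cite{baen} by removing this obstacle at the outset.

The answer involves a variational problem. Write $u(t)=(\cos t,\sin t)$, and
let $r_0(t)=1/\|u(t)\|_D$ be the radial function of $D$. Let $\cf$ be the set of
positive, continuous, $2\pi$-periodic functions. Problem $VP(r_0)$ asks for
$r\in\cf$ minimizing $\int_0^{2\pi}r^3/r_0\,dt$ under the constraints
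\begin{equation}\label{eq:constr}
\int_0^{2\pi}r^3(t)u(t)\,dt=0,\qquad \frac12\int_0^{2\pi}r^2(t)\,dt=1 .
\end{equation}
In geometric terms, the starshaped set with radial function $r$ is required to
have centre of gravity $0$ and area $1$.

\begin{theorem}[\cite{baen}]\label{th:var}
Exactly one $r\in\cf$ satisfies \eqref{eq:constr} and has the form
\begin{equation}\label{eq:form}
\frac1r=\frac a{r_0}+b\cos t+c\sin t,\qquad a>0,\quad b,c\in\R .
\end{equation}
It is the radial function of a compact convex set, and it is the unique
solution of $VP(r_0)$.
\end{theorem}

\section{Results and notations}

For each $n\ge3$ choose any minimizer $P_n$ for $L_n(D)$. Let $E_n$ be its set of
edges and let $C_n=\conv E_n$. We write $\dist$ for the Hausdorff distance,
$g(K)$ for the centre of gravity of $K$, and $\#X$ for the size of a finite set
$X$. The main results of~\cite{baen} are the following two theorems.

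\begin{theorem}\label{th:C}
There is a unique convex body $C$, depending only on $D$, such that
$\dist((\area C_n)^{-1/2}C_n,C)\to0$. Its radial function is the solution $r$ of
$VP(r_0)$; in particular $g(C)=0$. Furthermore,
\[
\lim_{n\to\infty}n^{-3/2}L_n(D)=\alpha(D):=\frac{\pi}{\sqrt6}\int_C\|x\|_D\,dx .
\]
\end{theorem}

\begin{theorem}\label{th:P}
Translate each $P_n$ so that the origin is one of its leftmost points. Then
$\dist(n^{-3/2}P_n,P)\to0$ for a convex body $P$ depending only on $D$.
\end{theorem}

The proof in \cite{baen} first bounds the width, circumradius and inradius of
$C_n$. It then uses a polygonal approximation lemma, extracts a limit by
Blaschke's selection theorem, and identifies the limit through an
Euler--Lagrange computation with non-smooth data. None of these steps is needed
here, because we construct $C$ before looking at any polygon. The argument in
\cite{baen} is written out for strictly convex $D$; ours applies to every $D$
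as it stands. It has three ingredients:

\begin{itemize}
\item a norm $\|x\|_C=a(\|x\|_D+p\cdot x)$ has the same minimizers as
$\|x\|_D$, and minimizing an area over $p$ gives $g(C)=0$
(Section~\ref{sec:var});
\item the $n$ shortest primitive vectors in the new norm almost close up, which
determines $L_n$ asymptotically and all but $o(n)$ of the edges
(Sections~\ref{sec:Ln} and~\ref{sec:almost});
\item a single exchange of edges shows that the exceptional edges do not affect
the limit of $C_n$ (Section~\ref{sec:Cn}).
\end{itemize}

Several of the ideas have been used before. Comparison with the shortest
primitive vectors goes back to Jarn\'{\i}k. Closing a polygon with one extra edge
is taken from \cite{baen}, and our exchange is a quantitative relative of
\cite[Lemma~3.3]{baen}. The invariance of the variational problem under adding
a linear function is used in \cite[Section~9]{baen} to prove uniqueness, after
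a solution has been obtained from the polygons. Our choice of $p$ is the
classical construction of the Santal\'o point \cite{san}, \cite[Section~10.5]{sch}.
A similar volume minimization, for caps of a cone, selects the limit shape of
integral zonotopes in the work of B\'ar\'any, Bureaux and
Lund~\cite[Section~3]{bbl}. The proofs below do not depend on any of these
papers.

\section{Auxiliary lemmas}

Two non-zero vectors have the same \emph{direction} if one is a positive
multiple of the other. The edges of a convex polygon have distinct directions
and sum to zero. Conversely, take $m\ge3$ non-zero lattice vectors with distinct
directions and sum zero. Placed end to end in anticlockwise order of direction,
they bound a convex lattice $m$-gon. This is the \emph{increasing slope
construction}.

\begin{lemma}\label{l:close}
Let $V$ be a finite set of at least $n$ non-zero lattice vectors with distinct
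directions, where $n\ge 3$, and let $v_0=-\sum_{v\in V}v$. Then, for every unit
ball $K$,
\[
L_n(K)\le\|v_0\|_K+\sum_{v\in V}\|v\|_K .
\]
\end{lemma}

\begin{proof}
If $v_0$ has the direction of some $v\in V$, replace $v$ by $v+v_0$. Otherwise
adjoin $v_0$ to $V$, unless $v_0=0$. The increasing slope construction now gives
a convex lattice polygon with at least $n$ vertices, whose perimeter is the
right-hand side. Delete vertices until $n$ remain. By the triangle inequality,
this does not increase the perimeter.
\end{proof}

Let $\p$ be the set of primitive vectors of $\Z^2$, that is, those with coprime
coordinates. Every non-zero lattice vector is a positive integer multiple of
exactly one element of $\p$. Throughout the paper
\[
\la=\la_n=\pi\sqrt{n/6}.
\]
The only arithmetic we need is the classical fact that $\p$ has density
$6/\pi^2=n/\la^2$, in the following form.

\begin{lemma}\label{l:prim}
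If $f$ is a bounded Riemann integrable function on $\R^2$ with bounded support,
then
\[
\lim_{n\to\infty}\frac1n\sum_{z\in\p}f(z/\la)=\int_{\R^2}f(x)\,dx .
\]
\end{lemma}

\begin{proof}
The Riemann sum $S(h)=h^2\sum_{z\in\Z^2\setminus\{0\}}f(hz)$ tends to $\int f$ as
$h\to0$. If $f$ vanishes outside $[-R,R]^2$, the sum has at most $8(R/h)^2$
non-zero terms, so $|S(h)|\le8R^2\sup|f|$ for all $h>0$. M\"obius inversion and
dominated convergence give
\[
\frac1{\la^2}\sum_{z\in\p}f(z/\la)=\sum_{d\ge1}\frac{\mu(d)}{d^2}\,S(d/\la)
\longrightarrow\frac6{\pi^2}\int f. \qedhere
\]
\end{proof}

\section{The variational problem}\label{sec:var}

Let $U$ be the set of $p\in\R^2$ such that $\|u(t)\|_D+p\cdot u(t)>0$ for all $t$.
This set is open and contains $0$. It is bounded, as one sees by taking $u(t)$
opposite to $p$. For $p\in U$ the function $\|x\|_D+p\cdot x$ is a norm, and its
unit ball has area
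\[
A(p)=\frac12\int_0^{2\pi}\frac{dt}{(\|u(t)\|_D+p\cdot u(t))^2}.
\]

\begin{lemma}\label{l:centre}
The function $A$ attains its minimum on $U$ at some point $p$. With
$a=\sqrt{A(p)}$, the unit ball $C$ of the norm
\begin{equation}\label{eq:C}
\|x\|_C=a(\|x\|_D+p\cdot x)
\end{equation}
satisfies $\area C=1$ and $g(C)=0$.
\end{lemma}

\begin{proof}
Let $p$ be a limit point of a minimizing sequence. The function
$h(t)=\|u(t)\|_D+p\cdot u(t)$ is non-negative and Lipschitz, and Fatou's lemma
gives $\frac12\int_0^{2\pi} h^{-2}\le\inf A<\infty$. At a zero $t_0$ of $h$ we
would have $h(t)=O(|t-t_0|)$, and the integral would diverge. Hence $p\in U$,
and $p$ minimizes $A$. Differentiating under the integral sign,
\[
0=\nabla A(p)=-\int_0^{2\pi}h(t)^{-3}u(t)\,dt .
\]
So the radial function $r=1/(ah)$ of $C$ satisfies both conditions in
\eqref{eq:constr}.
\end{proof}

In the language of convex geometry, $-p$ is the Santal\'o point of the polar body
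$D^\circ$, and $aC=(D^\circ+p)^\circ$.

\begin{proof}[Proof of Theorem~\ref{th:var}]
The radial function of $C$ has the form \eqref{eq:form} and satisfies
\eqref{eq:constr}. Let $r\in\cf$ be any function with these two properties, and
let $s\in\cf$ satisfy \eqref{eq:constr}. Since
$2s^3=3s^2r-r^3+(s-r)^2(2s+r)$, the constraints give
\[
a\int_0^{2\pi}\frac{s^3}{r_0}\,dt=\int_0^{2\pi}\frac{s^3}{r}\,dt
=2+\int_0^{2\pi}\frac{(s-r)^2(2s+r)}{2r}\,dt .
\]
Thus $s=r$ is the unique solution of $VP(r_0)$. In particular, there is only one
such $r$.
\end{proof}

From now on $C$, $a$, $p$ are those of Lemma~\ref{l:centre}, and $r$ is the radial
function of $C$. The linear term in \eqref{eq:C} sums to zero over the edges of
a polygon, and integrates to zero over $C$. Therefore $\per_CQ=a\per_DQ$ for every
polygon $Q$, and
\begin{equation}\label{eq:same}
L_n(C)=aL_n(D),\qquad
a\int_C\|x\|_D\,dx=\int_C\|x\|_C\,dx=\frac13\int_0^{2\pi}r^2\,dt=\frac23 .
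\end{equation}
So $P_n$ is also a minimizer for $L_n(C)$. In the rest of the proof we use the
new norm, and abbreviate
\[
\|x\|=\|x\|_C,\qquad L_n=L_n(C),\qquad V_n=\p\cap\la C .
\]
By Lemma~\ref{l:prim}, $\#V_n=n+o(n)$.

\section{Bounding $L_n$}\label{sec:Ln}

We show that $L_n=(\frac23+o(1))n\la$. The lower bound comes with an extra term,
which will be used in the next section.

\begin{cl}\label{cl:upper}
$L_n\le(\frac23+o(1))n\la$.
\end{cl}

\begin{proof}
Fix $t>1$ and let $V=\p\cap t\la C$. Lemma~\ref{l:prim}, together with
\eqref{eq:same} and $g(C)=0$, gives
\[
\#V=(t^2+o(1))n,\qquad \sum_{v\in V}\|v\|=\left(\tfrac23t^3+o(1)\right)n\la,\qquad
\sum_{v\in V}v=o(n\la).
\]
For large $n$ we have $\#V\ge n$, so Lemma~\ref{l:close} yields
$\limsup L_n/(n\la)\le\frac23t^3$. Let $t\to1$.
\end{proof}

\begin{cl}\label{cl:lower}
$\displaystyle L_n\ge\left(\tfrac23+o(1)\right)n\la
+\sum_{z\in V_n\setminus E_n}\min\{\|z\|,\la-\|z\|\}$.
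\end{cl}

\begin{proof}
Write $L_n-n\la=\sum_{e\in E_n}(\|e\|-\la)$, and index the terms by the primitive
vector $z$ in the direction of $e$. The terms with $z\notin V_n$ are positive, and
we drop them. A vector $z\in V_n\cap E_n$ contributes $\|z\|-\la$. A vector
$z\in V_n\setminus E_n$ contributes $0$ if no edge has its direction, and at least
$2\|z\|-\la$ otherwise. These two values exceed $\|z\|-\la$ by $\la-\|z\|$ and
$\|z\|$, respectively. Hence
\[
L_n-n\la\ge\sum_{z\in V_n}(\|z\|-\la)+\sum_{z\in V_n\setminus E_n}\min\{\|z\|,\la-\|z\|\}.
\]
The first sum is $(-\frac13+o(1))n\la$, by Lemma~\ref{l:prim} and \eqref{eq:same}.
\end{proof}

\section{Almost all edges are short primitive vectors}\label{sec:almost}

\begin{lemma}\label{l:almost}
Both $V_n\setminus E_n$ and $E_n\setminus V_n$ have $o(n)$ elements.
\end{lemma}

\begin{proof}
The sum in Claim~\ref{cl:lower} has non-negative terms, and it is $o(n\la)$ by
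Claim~\ref{cl:upper}. So, for fixed $\delta\in(0,\frac12)$, only $o(n)$ vectors
$z\in V_n\setminus E_n$ satisfy $\delta\la<\|z\|<(1-\delta)\la$. By
Lemma~\ref{l:prim}, the number of vectors of $V_n$ outside this range is
$(2\delta+o(1))n$. Letting $\delta\to0$ gives $\#(V_n\setminus E_n)=o(n)$. The other
estimate follows because $\#E_n=n=\#V_n+o(n)$.
\end{proof}

Call a primitive vector \emph{free} if no edge of $P_n$ has its direction.

\begin{cor}\label{cor:near}
For each fixed $x\in C$ there is an edge of $P_n$ of the form $\la x+o(\la)$. For
each fixed $x\in\partial C$ there is also a free vector of the form
$\la x+o(\la)$.
\end{cor}

\begin{proof}
Every neighbourhood of $x\in C$ contains a disk $B\subset C$. The set $\la B$
contains $(\area B+o(1))n$ points of $V_n$, and all but $o(n)$ of them are edges.

If $x\in\partial C$, every neighbourhood of $x$ also contains a disk $B$ disjoint
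from $C$. Again $\la B$ contains $(\area B+o(1))n$ primitive vectors. If one of
them is not free, then the edge in its direction is at least as long, and so
belongs to $E_n\setminus V_n$. Different primitive vectors give different edges.
Hence all but $o(n)$ of them are free.
\end{proof}

\section{Bounding $C_n$}\label{sec:Cn}

A single long edge could still distort the convex hull of $E_n$. We exclude
this by an exchange along a chord of $C$ parallel to that edge.

\begin{lemma}\label{l:long}
For every $\eps\in(0,1)$ and all large $n$, $C_n\subset(1+\eps)\la C$.
\end{lemma}

\begin{proof}
Suppose that for infinitely many $n$ there is an edge $e=e_n$ with
$\|e\|\ge(1+\eps)\la$. We pass to a subsequence along which $e/\|e\|$ converges to
a point $x\in\partial C$.

Consider $\|y+\eps x\|$ as $y$ moves along $\partial C$. At $y=x$ it equals $1+\eps$.
When $y$ is a negative multiple of $x$ it is at most $1$, since $y+\eps x$ then
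lies on the segment $[y,x]\subset C$. By continuity we can fix $y\in\partial C$ with
$y+\eps x\in\partial C$. Note that $y+\eps x\ne x$, because
$(1-\eps)x\notin\partial C$.

Corollary~\ref{cor:near} provides an edge $f$ and free vectors $v,w$ with
\[
f=\la y+o(\la),\qquad v=\la x+o(\la),\qquad w=\la(y+\eps x)+o(\la).
\]
All three have norm $\la+o(\la)$. For large $n$ we have $f\ne e$ and $v\ne w$, so
$V=(E_n\setminus\{e,f\})\cup\{v,w\}$ consists of $n$ vectors with distinct
directions. The vector needed to close it up is
\[
v_0=e+f-v-w=\Bigl(1-\frac{(1+\eps)\la}{\|e\|}\Bigr)e+o(\la),
\]
where we used $\la x=\la e/\|e\|+o(\la)$. The coefficient of $e$ is non-negative, so
$\|v_0\|=\|e\|-(1+\eps)\la+o(\la)$. Now Lemma~\ref{l:close} gives
\[
L_n\le L_n-\|e\|-\|f\|+\|v\|+\|w\|+\|v_0\|=L_n-\eps\la+o(\la),
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:C}}

Claims~\ref{cl:upper} and~\ref{cl:lower}, with \eqref{eq:same} and
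$n\la=\frac{\pi}{\sqrt6}n^{3/2}$, show that
\begin{equation}\label{eq:alpha}
\lim_{n\to\infty}n^{-3/2}L_n(D)=\frac\pi{\sqrt6}\cdot\frac2{3a}
=\frac\pi{\sqrt6}\int_C\|x\|_D\,dx .
\end{equation}

Given $\eps\in(0,1)$, cover $C$ by finitely many disks of radius $\eps$ with centres
in $C$, and apply Corollary~\ref{cor:near} to the centres. For large $n$, every
point of $C$ is then within Euclidean distance $2\eps$ of $\la^{-1}C_n$. On the other
hand, $\la^{-1}C_n\subset(1+\eps)C$ by Lemma~\ref{l:long}. Thus
$\dist(\la^{-1}C_n,C)\to0$. Area is continuous on convex bodies, so
$\la^{-2}\area C_n\to1$, and therefore $(\area C_n)^{-1/2}C_n\to C$. The body $C$ is
unique because it is a limit. It was constructed from $D$ alone in
Section~\ref{sec:var}, where its remaining properties were proved. \qed

\section{Proof of Theorem~\ref{th:P}}

For $-\pi/2\le t\le3\pi/2$ let $W(t)=\{\rho u(s):\rho>0,\ -\pi/2<s\le t\}$, and define
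\[
\gamma(t)=\frac\pi{\sqrt6}\int_{C\cap W(t)}x\,dx
=\frac{\pi}{3\sqrt6}\int_{-\pi/2}^t r^3(s)u(s)\,ds .
\]
This curve is closed by \eqref{eq:constr}, and its tangent direction $u(t)$ makes one
full turn. So it bounds a convex body $P$. The same description of the limit
shape, up to normalization, is given in \cite[Section~10]{baen}.

Let $q_n$ be the lowest of the leftmost points of $P_n$. The points
\[
z_n(t)=q_n+\sum_{e\in E_n\cap W(t)}e
\]
are exactly the vertices of $P_n$. It therefore suffices to prove that
$n^{-3/2}z_n(t)\to\gamma(t)$ uniformly in $t$, and to take convex hulls.

By Lemma~\ref{l:long}, all vectors of $E_n\cup V_n$ have length $O(\la)$. The origin
is either $q_n$ or lies on a vertical side ending at $q_n$, so $q_n=O(\la)$. Hence
Lemma~\ref{l:almost} gives, uniformly in $t$,
\[
n^{-3/2}z_n(t)=\gamma_n(t)+o(1),\qquad\text{where}\quad
\gamma_n(t)=n^{-3/2}\sum_{z\in V_n\cap W(t)}z .
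\]
For each fixed $t$, Lemma~\ref{l:prim} shows that $\gamma_n(t)\to\gamma(t)$. To see that
the convergence is uniform, cut $C$ into $k$ sectors of area $1/k$. Each contains
$(1/k+o(1))n$ points of $\la^{-1}V_n$. So, as $t$ ranges over one sector, $\gamma_n$ and
$\gamma$ vary by at most $O(1/k)+o(1)$. Convergence at the endpoints of the sectors
then gives $\limsup_n\sup_t|\gamma_n(t)-\gamma(t)|=O(1/k)$, and $k$ is arbitrary. \qed

\section{An example}

Since $a^2=\min_UA$, formula \eqref{eq:alpha} can be written as
\[
\alpha(D)=\frac{2\pi}{\sqrt{54\min_U A}} .
\]
If $D=-D$, the convex function $A$ is even, so its minimum is $A(0)=\area D$. For
the Euclidean unit disk this is Jarn\'{\i}k's constant $\sqrt{6\pi}/9$.

We also recover the description of round limit shapes in
\cite[Section~11]{baen}. The curve $\gamma$ has radius of curvature
$\frac{\pi}{3\sqrt6}r^3(t)$, so $P$ is a disk exactly when $r$ is constant. The
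constant function $\pi^{-1/2}$ satisfies \eqref{eq:constr}. By Theorem~\ref{th:var},
it is the solution if and only if $1/r_0=a'+b'\cos t+c'\sin t$ for some constants
$a'>0$, $b'$, $c'$. As $r_0$ is positive, this says that $D$ is an ellipse with a
focus at the origin.

\end{document}
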